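\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\HH}{H}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cExt}{\mathcal{E}xt}

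\begin{document}

\title[Hilbert schemes of points on geometrically rational surfaces]{Birational types of Hilbert schemes of points on geometrically rational surfaces via mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify up to birational equivalence the Hilbert schemes of sufficiently many points on a geometrically rational surface $X$ over a perfect field. For large $n\ge m$, the scheme $X^{[n]}$ is birational to $X^{[m]}\times\PP^{2(n-m)}$ if and only if $n$ and $m$ have the same greatest common divisor with the index of $X$. The maps are obtained by mutating ideal sheaves through the structure sheaf and comparing twisted Grassmannians over a moduli space of simple sheaves. It follows that stably birational geometrically rational surfaces have birational $n$-th symmetric powers for large $n$. In particular, all large symmetric powers of a stably rational surface are rational.
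\end{abstract}

\maketitle

\section{Introduction}

Symmetric powers of a rational variety are rational, by a theorem of Mattuck \cite{Mattuck}. For a variety that becomes rational only over the algebraic closure of the ground field, they carry arithmetic information, since their rational points are the effective zero-cycles. For a geometrically rational surface $X$, correspondences between the Hilbert schemes $X^{[n]}$ lie behind the bounds on degrees of closed points due to Coray \cite{Coray}, Colliot-Th\'el\`ene \cite{CT} and Voisin \cite{Voisin}.

The classification of these varieties has been studied up to stable birational equivalence. Koll\'ar \cite{Kollar} showed that the stable birational type of the $n$-th symmetric power of a Severi--Brauer variety depends only on the greatest common divisor of $n$ and the index. Porzio \cite{Porzio} asked for which pairs $(n,m)$ the Hilbert schemes $X^{[n]}$ and $X^{[m]}$ of a surface are stably birational. For geometrically rational surfaces, it is proved in \cite{Porzio} that only finitely many stable birational types occur.

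The birational classification is a finer problem. The correspondences just mentioned multiply both varieties by projective spaces. Such factors cannot be cancelled in general, even for geometrically rational surfaces \cite{BCSS}.

In this paper we solve both problems when the number of points is large. Recall that the index $\ind(X)$ is the greatest common divisor of the degrees of the closed points of $X$.

\begin{mainthm}\label{main}
Let $X$ be a smooth projective geometrically rational surface over a perfect field $k$, and set $e=\ind(X)$. There is an integer $n_0$ such that, for all $n\ge m\ge n_0$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $X^{[n]}$ is birational to $X^{[m]}\times\PP^{2(n-m)}$;
\item $X^{[n]}$ and $X^{[m]}$ are stably birational;
\item $\gcd(n,e)=\gcd(m,e)$.
\end{enumerate}
\end{mainthm}

The index belongs to $\{1,2,3,4,6\}$. So there are at most four varieties such that every large Hilbert scheme of $X$ is birational to the product of one of them with a projective space. We draw three consequences:
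\begin{itemize}
\item two stably birational geometrically rational surfaces have birational Hilbert schemes of $n$ points for all large $n$ (Corollary \ref{cancel});
\item if $X$ is stably rational, then $X^{[n]}$ is rational for all large $n$ (Corollary \ref{rational});
\item the zeta function of $X$ with coefficients in the Burnside ring of birational types is rational (Corollary \ref{zeta}).
\end{itemize}
The theorem fails with $n_0=1$ (Example \ref{small}). We do not determine the optimal $n_0$, nor the birational types below it.

The starting point of the proof is the one used in \cite{Coray,CT,Porzio}: place a subscheme $Z\subset X$ on a curve $C$ of a linear system $|L|$, then translate its class on $C$ or pass to a residual divisor. This gives stable equivalences, and the implication (iii) $\Rightarrow$ (ii) is accordingly close to \cite{Porzio}. Our contribution is (i), which requires removing the choice of $C$.

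To this end we attach to $Z$ the universal extension
\[
0\to \Ext^1(\cI_Z(L),\cO_X)^\vee\otimes\cO_X\to\cE_Z\to\cI_Z(L)\to0,
\]
that is, the right mutation of $\cI_Z(L)$ through $\cO_X$. When $\cE_Z$ is simple, $X^{[n]}$ and the relative Picard variety of $|L|$ become twisted Grassmannians over the same field. For a suitable $L$, the Brauer class involved has small index compared with $h^0(\cE_Z)$, and this allows the cancellation. The comparison of moduli spaces through such extensions goes back, on K3 surfaces, to Lazarsfeld \cite{Lazarsfeld}, Yoshioka \cite{Yoshioka} and Markman \cite{Markman}. The idea of following a Brauer class along Grassmannian bundles is taken from King and Schofield \cite{KS}.

Section \ref{prelim} collects facts on rational surfaces and twisted Grassmannians. In Section \ref{construction} we construct the birational maps from a line bundle satisfying three conditions. In Section \ref{existence} we find such a line bundle for every large $n$ and prove (iii) $\Rightarrow$ (i). Section \ref{properties} contains the converse and the applications.

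\section{Preliminaries}\label{prelim}

Throughout, $X$, $k$ and $e$ are as in Theorem \ref{main}. We write $\bar X=X_{\bar k}$ and $K=K_X$, and we use additive notation for line bundles.

The symbol $\approx$ denotes birational equivalence, and $\PP^*$ is a projective space of unspecified dimension, possibly zero. A variety over a finitely generated extension of $k$ defines a birational type over $k$ through its function field.

\subsection{Geometrically rational surfaces}

The Hilbert scheme $X^{[n]}$ is smooth, projective and geometrically integral of dimension $2n$, and is birational to $\Sym^nX$ \cite{Fogarty}. The index is a stable birational invariant of smooth projective varieties. We may therefore replace $X$ by any smooth projective birational model.

By \cite{Iskovskikh}, $X$ is birational to a del Pezzo surface or to a conic bundle over a smooth conic.

\begin{lemma}\label{index}
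We have $e\in\{1,2,3,4,6\}$. Hence $\gcd(n,e)=\gcd(m,e)$ if and only if $m\equiv\pm n \pmod e$.
\end{lemma}

\begin{proof}
A conic bundle over a conic has a closed point of degree dividing $4$. On a del Pezzo surface, $e$ divides both $K^2\le9$ and $\deg c_2(X)=12-K^2$. The second assertion is immediate for these five values.
\end{proof}

\begin{lemma}\label{linear}
Let $L$ be very ample, of sectional genus $g$, and set $w=-K\cdot L$. Then $h^0(K+L)=g$ and $\HH^1(K+L)=0$. If $w>0$, then $h^0(L)=\chi(L)=g+w$.
\end{lemma}

\begin{proof}
We work over $\bar k$ and take a smooth connected curve $C\in|L|$. We have $\HH^1(\cO_X)=\HH^2(\cO_X)=0$. The first two claims follow from the adjunction sequence. For the last one, $L|_C$ has degree $2g-2+w$, so it is nonspecial and has $g+w-1$ sections.
\end{proof}

\subsection{Twisted Grassmannians}

Let $F$ be a field and $\beta\in\Br(F)$. A $\beta$-twisted vector space is a coherent sheaf of weight one on a $\mathbb G_m$-gerbe of class $\beta$ over $F$. Each one is a direct sum of copies of a unique simple twisted space, whose dimension is $\ind(\beta)$.

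The Grassmannian $\Gr(s,W)$ of $s$-dimensional subspaces of a twisted space $W$ is an $F$-variety. For $s=1$ we get the Severi--Brauer varieties. The \emph{minimal} one corresponds to the simple twisted space. The sign convention for its class will play no role, because of the following classical lemma.

\begin{lemma}\label{twisted}
Let $W$ be a $\beta$-twisted vector space of dimension $w$.
\begin{enumerate}[label=(\roman*)]
\item If $W_0\subset W$ is a twisted subspace of dimension $w_0\ge s$, then over $F$ we have
\[
\Gr(s,W)\approx\Gr(s,W_0)\times\PP^{s(w-w_0)}.
\]
\item Let $Y$ be the minimal Severi--Brauer variety of class $\beta$, and let $F'/F$ be purely transcendental, possibly trivial. Every Severi--Brauer variety over $F'$ of class $\pm\beta_{F'}$ is birational to $Y_{F'}\times\PP^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $W=W_0\oplus W_1$, and let $\mathcal S$ be the tautological bundle on $\Gr(s,W_0)$. The subspaces of $W$ that project injectively to $W_0$ form the total space of $\mathcal S^\vee\otimes W_1$. This is an untwisted vector bundle, which proves (i).

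The index of $\beta$ does not change over $F'$, so $Y_{F'}$ is minimal. Thus (i) proves (ii) for the class $\beta$. For $-\beta$, choose a maximal \'etale subalgebra $A$ of the division algebra. Then $Y$ and its dual contain, as dense open subsets, torsors with opposite classes under the torus $R_{A/F}\mathbb G_m/\mathbb G_m$. Opposite torsors are isomorphic as varieties.
\end{proof}

\section{Construction of the birational maps}\label{construction}

\begin{defi}\label{admissible}
Let $L$ be very ample on $X$, of sectional genus $g$, and let $n$ be an integer. Set
\[
w=-K\cdot L,\qquad r=n-g,\qquad \rho=w-r.
\]
The pair $(L,n)$ is \emph{admissible} if:
\begin{enumerate}[label=(\alph*)]
\item $r\ge1$, $\rho\ge2$ and $w>2e(\rho-1)$;
\item there is a morphism $\bar X\to\PP^1$ with general fibre $P\simeq\PP^1$ such that $L-(\rho-1)P$ is very ample and $L\cdot P>r$;
\item there is a divisor $D$ on $X$ with $L\cdot D=e$.
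\end{enumerate}
\end{defi}

The morphism in (b) need not be defined over $k$. In this section we fix an admissible pair. By Lemma \ref{linear}, we have $h^0(L)=n+\rho$.

\subsection{Symmetric powers of the generic curve}

Let $\cC$ be the generic member of $|L|$. It is a smooth geometrically connected curve over the function field of $|L|$.

For $m\ge g$, a general line bundle of degree $m$ on $\cC$ is nonspecial. So the generic fibre of $\Sym^m\cC\to\Pic^m\cC$ is a Severi--Brauer variety of dimension $m-g$. We denote its class by $\beta_m$.

\begin{lemma}\label{curve}
Let $g\le m\le n$.
\begin{enumerate}[label=(\roman*)]
\item We have $\Sym^m\cC\approx X^{[m]}\times\PP^{n+\rho-1-m}$.
\item If $m\equiv\pm n\pmod e$, there is an isomorphism $\Pic^n\cC\simeq\Pic^m\cC$ under which $\beta_m=\pm\beta_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pairs $(C,Z)$, with $C\in|L|$ smooth and $Z\subset C$ of length $m$, form an integral variety with the same function field as $\Sym^m\cC$. The restriction of $\HH^0(L)$ to $C$ has dimension $n+\rho-1\ge m$. Hence, for a general pair, $Z$ imposes independent conditions on $|L|$. Our variety therefore shares a dense open subset with the projective bundle with fibres $|\cI_Z(L)|$ over an open subset of $X^{[m]}$. This gives (i).

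By condition (c), $\cC$ carries a line bundle $M$ of degree $m\mp n$. The isomorphism in (ii) is $N\mapsto N^{\pm1}\otimes M$. Let $\cN_m$ be the twisted Poincar\'e bundle in degree $m$. The generic fibre of $\Sym^m\cC\to\Pic^m\cC$ is the projectivization of $\HH^0(\cN_m)$, so $\beta_m$ is the twisting class of $\cN_m$. Its pull-back is the twisting class of $\cN_n^{\pm1}\otimes M$, which is $\pm\beta_n$.
\end{proof}

\subsection{Mutation of ideal sheaves}

Let $U\subset X^{[n]}$ be the open set of geometrically reduced subschemes $Z$ such that
\[
h^0(\cI_Z(L))=\rho,\qquad \HH^0(\cI_Z(K+L))=0.
\]
It is dense by Lemma \ref{linear}. For $Z\in U$, set
\[
V_Z=\HH^0(\cI_Z(L)),\qquad R_Z=\Ext^1(\cI_Z(L),\cO_X)\simeq\HH^1(\cI_Z(K+L))^\vee.
\]
Then $\dim R_Z=n-g=r$, while $\Hom(\cI_Z(L),\cO_X)$ and $\Ext^2(\cI_Z(L),\cO_X)$ vanish. So the spaces $R_Z$ form a vector bundle on $U$, and the universal extensions
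\begin{equation}\label{extension}
0\to R_Z^\vee\otimes\cO_X\to\cE_Z\to\cI_Z(L)\to0
\end{equation}
form a flat family on $X\times U$. The sheaf $\cE_Z$ is torsion-free, of rank $r+1$ and determinant $L$. The extension is universal and $\HH^1(\cO_X)=0$, so
\begin{equation}\label{orthogonal}
h^0(\cE_Z)=w,\qquad \Hom(\cE_Z,\cO_X)=\Ext^1(\cE_Z,\cO_X)=0.
\end{equation}

Mutation through $\cO_X$ is not an auto-equivalence of the derived category, so it need not preserve simple sheaves. Condition (b) takes care of this.

\begin{prop}\label{simple}
The sheaf $\cE_Z$ is simple for general $Z\in U$.
\end{prop}

\begin{proof}
We work over $\bar k$. By semicontinuity, it is enough to find one such $Z\in U$.

By \eqref{orthogonal}, we have $\Hom(\cE_Z,\cE_Z)\simeq\Hom(\cE_Z,\cI_Z(L))$. Applying $\Hom(-,\cI_Z(L))$ to \eqref{extension} gives
\[
0\to\bar k\to\Hom(\cE_Z,\cE_Z)\to R_Z\otimes V_Z\xrightarrow{\ \gamma\ }\Ext^1(\cI_Z(L),\cI_Z(L)),
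\]
where $\gamma$ is the Yoneda product. We have to choose $Z$ so that $\gamma$ is injective.

Set $b=\rho-1$. Let $\Gamma\in|L-bP|$ be a smooth connected curve, with equation $t$, and let $Z$ consist of $n$ general points of $\Gamma$.

We first check that $Z\in U$. The sections of $L$ vanishing on $\Gamma$ form the space $t\cdot\HH^0(bP)$, of dimension $\rho$. So $\HH^0(L)$ restricts to an $n$-dimensional space of sections on $\Gamma$, and therefore
\[
V_Z=t\cdot\HH^0(bP).
\]
The divisor $P$ is nef and $(K+cP)\cdot P=-2$, so $\HH^0(K+cP)=0$ for all $c$. It follows that $\HH^0(K+L)$ and $\HH^0(K+L+P)$ restrict injectively to $\Gamma$. The first space has dimension $g\le n$. Hence $\HH^0(\cI_Z(K+L))=0$, and $Z\in U$.

The divisor $L+P$ is very ample, of sectional genus $g+L\cdot P-1\ge n$. By Lemma \ref{linear}, the second space has dimension at least $n$, so $Z$ imposes independent conditions on it. Since $\HH^1(K+L+P)=0$, we obtain
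\begin{equation}\label{vanishing}
\Ext^1(\cI_Z(L),\cO_X(-P))\simeq\HH^1(\cI_Z(K+L+P))^\vee=0.
\end{equation}

Now $\gamma$ factors as
\[
R_Z\otimes\HH^0(bP)\xrightarrow{\ \gamma_1\ }\Ext^1(\cI_Z(L),\cO_X(bP))\xrightarrow{\ \gamma_2\ }\Ext^1(\cI_Z(L),\cI_Z(L)),
\]
where $\gamma_2$ is induced by $t:\cO_X(bP)\to\cI_Z(L)$. The evaluation sequence of $\cO_{\PP^1}(b)$ pulls back to
\[
0\to\cO_X(-P)^{\oplus b}\to\HH^0(bP)\otimes\cO_X\to\cO_X(bP)\to0.
\]
Together with \eqref{vanishing}, this shows that $\gamma_1$ is injective.

For $\gamma_2$, we have $\HH^1(bP-L)=\HH^1(\cO_X(-\Gamma))=0$. By the local-to-global sequence, the source of $\gamma_2$ embeds in $\HH^0(\cExt^1(\cI_Z(L),\cO_X(bP)))$. Since $\cI_Z$ has projective dimension one, there is an isomorphism of functors
\[
\cExt^1(\cI_Z,-)\simeq\cExt^1(\cI_Z,\cO_X)\otimes(-).
\]
So the map induced by $t$ on $\cExt^1$ at a point $z\in Z$ is, after trivializing the line bundles,
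\[
\bar k\to\mathfrak m_z/\mathfrak m_z^2,\qquad 1\mapsto dt(z).
\]
This is injective because $\Gamma$ is smooth. Hence $\gamma_2$ is injective.
\end{proof}

\subsection{Two Grassmannians over the moduli space}

Shrink $U$ so that all the sheaves $\cE_Z$ are simple. They define a morphism from $U$ to the algebraic space of simple sheaves on $X$ \cite{AK}. Its scheme-theoretic image is integral and contains a dense open subscheme. Let $F$ be the function field of this image.

The stack of simple sheaves gives a $\mathbb G_m$-gerbe over $F$ and a twisted universal sheaf $\cE$ on $X_F$. Set $W=\HH^0(\cE)^\vee$. This is a twisted vector space of dimension $w$, and we denote its twisting class by $\beta\in\Br(F)$. Put
\[
G=\Gr(\rho,W)=\Gr(r,\HH^0(\cE)),\qquad G'=\Gr(\rho-1,W)=\Gr(r+1,\HH^0(\cE)).
\]

\begin{lemma}\label{brauer}
The index of $\beta$ divides $e(\rho-1)$.
\end{lemma}

\begin{proof}
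It divides $\dim W=w$. Let $x\in X$ be a closed point. The sections of the sheaves $\mathcal Tor_i(\cE,\cO_x\otimes_kF)$ are twisted vector spaces, and the alternating sum of their dimensions is $(r+1)\deg x$. So $\ind(\beta)$ divides $e(r+1)$. Hence it divides $ew-e(r+1)=e(\rho-1)$.
\end{proof}

\begin{lemma}\label{grassmannians}
The following hold.
\begin{enumerate}[label=(\roman*)]
\item We have $G\approx X^{[n]}$, and $\beta$ vanishes over $F(G)$.
\item We have $G'\approx\Pic^n\cC$, and under this equivalence $\beta_n=\pm\beta_{F(G')}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U_F$ be the generic fibre of $U$ over its image. It has the same function field as $U$. A point of $U_F$, with values in any $F$-scheme, is a family $Z$ such that $\cE_Z$ is isomorphic to $\cE$ \'etale locally on the base. The isomorphism is unique up to a scalar. Hence the subspace $R_Z^\vee\subset\HH^0(\cE_Z)$ defines a morphism $U_F\to G$.

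Conversely, consider the open set of those $S\in G$ for which $S\otimes\cO_X\to\cE$ is injective with torsion-free cokernel. The cokernels form a flat family of rank one sheaves with determinant $L$ and second Chern class $n$. Locally on the base they are therefore of the form $\cI_Z(L)$, and we get a morphism to $X^{[n]}$. Let $G^\circ$ be the preimage of $U$. For $S\in G^\circ$, the connecting map $S^\vee\to R_Z$ is an isomorphism by \eqref{orthogonal}. So the sequence
\[
0\to S\otimes\cO_X\to\cE\to\cI_Z(L)\to0
\]
is the universal extension. The two constructions are mutually inverse, and $U_F\simeq G^\circ$. The class $\beta$ vanishes over $k(U)$ because \eqref{extension} is an untwisted family. This proves (i).

Let $\Fl$ be the variety of flags $S\subset S'\subset\HH^0(\cE)$ of dimensions $r$ and $r+1$. Over $G^\circ$ we have $\HH^0(\cE)/S=V_Z$, so the choice of $S'$ is the choice of a curve $C\in|\cI_Z(L)|$. This identifies $F(\Fl)$ with the function field of $\Sym^n\cC$.

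When $C$ is smooth, the cokernel of $S'\otimes\cO_X\to\cE$ is $L|_C(-Z)$. Thus $S'$ determines $C$ and the class of $Z$ in $\Pic^nC$. In other words, the map $\Sym^n\cC\to\Pic^n\cC$ factors through a rational map $G'\dashrightarrow\Pic^n\cC$. We get inclusions of fields
\[
k(\Pic^n\cC)\subset F(G')\subset F(\Fl).
\]
Over each of the two smaller fields, $F(\Fl)$ is the function field of a Severi--Brauer variety of dimension $r$. So $F(G')$ is algebraic over $k(\Pic^n\cC)$, and the latter is algebraically closed in $F(\Fl)$. The two fields are therefore equal.

Finally, $\Fl\to G'$ is the bundle of hyperplanes in the tautological twisted bundle. So its class $\beta_n$ equals $\pm\beta_{F(G')}$.
\end{proof}

\subsection{Cancellation of the linear system}

\begin{thm}\label{reduction}
Let $(L,n)$ be admissible. Let $m$ be an integer such that
\[
m\equiv\pm n\pmod e,\qquad \rho-1\le n-m\le r.
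\]
Then $X^{[n]}\approx X^{[m]}\times\PP^{2(n-m)}$.
\end{thm}

\begin{proof}
Set $w_0=2e(\rho-1)$. By condition (a), we have $\rho\le w_0<w$. By Lemma \ref{brauer}, there is a twisted subspace $W_0\subset W$ of dimension $w_0$. Put
\[
G_0=\Gr(\rho,W_0),\qquad G_0'=\Gr(\rho-1,W_0),
\]
and let $\Fl_0\subset G_0'\times G_0$ be the flag variety. Lemma \ref{twisted}(i) gives, over $F$,
\begin{equation}\label{shrink}
G\approx G_0\times\PP^{\rho(w-w_0)},\qquad G'\approx G_0'\times\PP^*.
\end{equation}
Let $Y$ be the minimal Severi--Brauer variety of class $\beta$ over the field $F(G_0')$. We show that both $X^{[n]}$ and $\Sym^m\cC$ are birational to $Y\times\PP^*$.

The class $\beta$ vanishes over $F(G)$, which is purely transcendental over $F(G_0)$. So it vanishes over $F(G_0)$, and $\Fl_0\approx G_0\times\PP^{\rho-1}$. Since $\rho(w-w_0)\ge\rho-1$, Lemma \ref{grassmannians}(i) and \eqref{shrink} give $X^{[n]}\approx\Fl_0\times\PP^*$. The generic fibre of $\Fl_0\to G_0'$ is a Severi--Brauer variety of class $\pm\beta$. By Lemma \ref{twisted}(ii), we obtain
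\begin{equation}\label{first}
X^{[n]}\approx Y\times\PP^*.
\end{equation}

Next, we have $g\le m\le n$. By Lemmas \ref{curve}(ii) and \ref{grassmannians}(ii), $\Sym^m\cC$ is birational to a Severi--Brauer variety of class $\pm\beta$ over $F(G')$. By \eqref{shrink}, this field is purely transcendental over $F(G_0')$. So Lemma \ref{twisted}(ii) gives
\begin{equation}\label{second}
\Sym^m\cC\approx Y\times\PP^*.
\end{equation}

The dimension of $\Sym^m\cC$ over $k$ is $m+n+\rho-1$, which is at most $2n$ by assumption. Comparing \eqref{first} and \eqref{second}, we get $X^{[n]}\approx\Sym^m\cC\times\PP^*$. We conclude by Lemma \ref{curve}(i).
\end{proof}

\section{Existence of the birational maps}\label{existence}

We now look for a single model of $X$ on which every large $n$ belongs to an admissible pair. The integer $\rho=h^0(L)-n$ must be small compared with $w$. We arrange this by varying the multiplicity of $L$ at a closed point.

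\subsection{Choice of a model}

\begin{lemma}\label{model}
There are a smooth projective surface $X_1\approx X$, a very ample divisor $H$ on $X_1$, and a morphism $\bar X_1\to\PP^1$ with general fibre $P\simeq\PP^1$, such that
\[
0<-K_{X_1}\cdot H<P\cdot H.
\]
\end{lemma}

\begin{proof}
Let $X_0\approx X$ be a del Pezzo surface or a conic bundle. It has a very ample divisor $H_0$ with $-K_{X_0}\cdot H_0>0$. In the second case, we obtain $H_0$ by adding to a very ample divisor the pull-back of a divisor of large degree on the base.

Write $\bar k(X_0)=\bar k(x,y)$ and consider the function $f_N=y-x^N$. On a smooth surface dominating both $\bar X_0$ and $\PP^1\times\PP^1$, the class $cH_0-\cO(1,1)$ is effective for some $c>0$, because $H_0$ is big. A general level curve of $f_N$ has degree $N+1$ with respect to $\cO(1,1)$, and it meets any fixed effective divisor properly. So its $H_0$-degree is at least $(N+1)/c$. Fix $N$ such that this exceeds $-K_{X_0}\cdot H_0$.

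By successively blowing up the closed points that lie under the base points of $f_N$, we obtain $X_1\to X_0$, defined over $k$, such that $f_N$ is a morphism on $\bar X_1$. Its generic fibre is a regular projective curve with function field $\bar k(f_N)(x)$, hence is $\PP^1$.

The pull-back of $H_0$ satisfies both strict inequalities. So does $H=A+tH_0$, for $A$ very ample on $X_1$ and $t\gg0$.
\end{proof}

\subsection{Admissible pairs}

Choose distinct closed points $x_0,x_1,\dots,x_s$ of $X_1$ such that $\deg x_1,\dots,\deg x_s$ have greatest common divisor $e$. From now on, $X$ is the blow-up of $X_1$ at these points, with exceptional divisors $E_0,\dots,E_s$. We keep the notation $H$ and $P$ for the pull-backs.

\begin{prop}\label{pairs}
For every sufficiently large $n$ there is an admissible pair $(L,n)$ on $X$ with
\[
\rho\le c_1n^{1/4},\qquad r\ge c_2n^{1/2},
\]
where the constants $c_1,c_2>0$ do not depend on $n$.
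\end{prop}

\begin{proof}
Set $h=-K_{X_1}\cdot H$, $\delta=\deg x_0$ and $\delta'=\sum_{i\ge1}\deg x_i$. For integers $j,\mu\ge1$, put
\[
L_{j,\mu}=jH-\mu E_0-\sum_{i\ge1}E_i.
\]
Then
\begin{align}
\chi(L_{j,\mu})&=1+\frac{j^2H^2+jh}{2}-\delta\,\frac{\mu(\mu+1)}2-\delta',\label{chi}\\
-K\cdot L_{j,\mu}&=jh-\delta\mu-\delta'.\label{w}
\end{align}

Fix $a$ such that $aH-\sum_{i\ge0}E_i$ is very ample, and $aH-E_0$ and $aH-P$ are globally generated on $\bar X$. For $b\ge0$, we have
\[
L_{j,\mu}-bP=\Bigl(aH-\sum_{i\ge0}E_i\Bigr)+(\mu-1)(aH-E_0)+b(aH-P)+\bigl(j-a(\mu+b)\bigr)H.
\]
So this divisor is very ample whenever $j\ge a(\mu+b)$.

Given $n$, let $j$ be the least positive integer with $\chi(L_{j,1})\ge n+2$. Let $\mu$ be the largest integer with $\chi(L_{j,\mu})\ge n+2$. Set $L=L_{j,\mu}$ and $\rho=\chi(L)-n$. By \eqref{chi}, as $n\to\infty$ we have $j\sim(2n/H^2)^{1/2}$ and $\chi(L_{j,1})-n=O(j)$. Hence $\mu=O(j^{1/2})$. The maximality of $\mu$ gives
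\[
2\le\rho<2+\delta(\mu+1)=O(j^{1/2}).
\]

For large $n$, it follows that $L$ and $L-(\rho-1)P$ are very ample. By \eqref{w}, we have $w=jh-O(j^{1/2})>0$. Lemma \ref{linear} then shows that $\rho$ is the integer of Definition \ref{admissible}, and that
\[
r=w-\rho=jh-O(j^{1/2}).
\]
This proves the two estimates and condition (a). Condition (b) holds because $L\cdot P=jH\cdot P>jh>r$. Condition (c) holds because $L\cdot E_i=\deg x_i$ for $i\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (iii) $\Rightarrow$ (i)]
For $n\ge m$, write $n\to m$ if $X^{[n]}\approx X^{[m]}\times\PP^{2(n-m)}$. This relation is transitive. By Proposition \ref{pairs} and Theorem \ref{reduction}, there is an integer $n_1$ such that $n\to m$ whenever
\begin{equation}\label{range}
n\ge n_1,\qquad m\equiv\pm n\pmod e,\qquad n^{1/3}\le n-m\le n^{2/5}.
\end{equation}
Increasing $n_1$, we may assume that $n^{2/5}\ge2n^{1/3}+e$ for all $n\ge n_1$.

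We claim that $n\to m$ whenever $m\ge n_1$, $m\equiv\pm n\pmod e$ and $n-m\ge n^{1/3}$. We argue by induction on $n$. If $n-m\le n^{2/5}$, this is \eqref{range}. Otherwise, choose $n'\equiv n\pmod e$ with $n^{1/3}\le n-n'\le n^{1/3}+e$. Then $n\to n'$ by \eqref{range}. Moreover $n'-m\ge n^{1/3}\ge(n')^{1/3}$, so $n'\to m$ by induction. The claim follows.

Choose $n_0$ such that $n-n^{1/3}\ge n_1+e$ for all $n\ge n_0$. Let $n\ge m\ge n_0$ satisfy (iii). By Lemma \ref{index}, we have $m\equiv\pm n\pmod e$. Take $m'\equiv m\pmod e$ with $n_1\le m'<n_1+e$. The claim gives $n\to m'$ and $m\to m'$. Therefore
\[
X^{[n]}\approx X^{[m']}\times\PP^{2(m-m')}\times\PP^{2(n-m)}\approx X^{[m]}\times\PP^{2(n-m)}.\qedhere
\]
\end{proof}

\section{Properties of the birational types}\label{properties}

\subsection{The index of the Hilbert scheme}

The different types are separated by their index.

\begin{prop}\label{hilbindex}
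For every $n\ge1$, we have $\ind(X^{[n]})=e/\gcd(n,e)$.
\end{prop}

\begin{proof}
A closed point of degree $d$ on $X^{[n]}$ gives a zero-cycle of degree $dn$ on $X$. So $e/\gcd(n,e)$ divides $\ind(X^{[n]})$.

Conversely, fix a prime $p$, and let $k'$ be the fixed field of a Sylow pro-$p$ subgroup of $\mathrm{Gal}(\bar k/k)$. There is a closed point of $X$ whose degree has $p$-adic valuation $v_p(e)$. Over $k'$ it splits into points whose degrees are powers of $p$. One of them has degree $p^a$ with $a\le v_p(e)$.

Set $b=\min(a,v_p(n))$. The absolute Galois group of $k'$ is a pro-$p$ group, so the residue field of this point contains an extension $k''/k'$ of degree $p^{a-b}$. Then $X_{k''}$ has a closed point of degree $p^b$, which supports a subscheme of degree $n$. Thus $X^{[n]}(k'')\ne\emptyset$.

All these data are defined over a finite subextension of $k'/k$, whose degree is prime to $p$. Hence
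\[
v_p(\ind(X^{[n]}))\le a-b\le\max(0,v_p(e)-v_p(n)).\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
The implication (i) $\Rightarrow$ (ii) is clear, and (ii) $\Rightarrow$ (iii) follows from Proposition \ref{hilbindex}.
\end{proof}

\subsection{Cancellation and rationality}

\begin{cor}\label{cancel}
Let $X$ and $X'$ be smooth projective geometrically rational surfaces over $k$. For all sufficiently large $n$, the varieties $X^{[n]}$ and $X'^{[n]}$ are birational as soon as they are stably birational. In particular, if $X$ and $X'$ are stably birational, then $X^{[n]}\approx X'^{[n]}$ for all sufficiently large $n$.
\end{cor}

\begin{proof}
Take $n_0$ valid for both surfaces. Given $n\ge n_0$, let $m\equiv n\pmod{12}$ with $n_0\le m<n_0+12$. Both indices divide $12$, so
\[
X^{[n]}\approx X^{[m]}\times\PP^{2(n-m)},\qquad X'^{[n]}\approx X'^{[m]}\times\PP^{2(n-m)}.
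\]
There are twelve values of $m$. So there is a single integer $N$ such that $X^{[m]}\times\PP^N\approx X'^{[m]}\times\PP^N$ for each of those values at which the two Hilbert schemes are stably birational. The first assertion holds as soon as $2(n-m)\ge N$.

For the second, the map $\Sym^n(X\times\mathbb A^d)\to\Sym^nX$ is a vector bundle over the open set of distinct points. So the stable birational type of $X^{[n]}$ depends only on that of $X$.
\end{proof}

Taking $X'=\PP^2$ and applying Mattuck's theorem, we obtain the following.

\begin{cor}\label{rational}
For all sufficiently large $n$, the variety $X^{[n]}$ is rational if and only if it is stably rational. If $X$ is stably rational, then $X^{[n]}$ is rational for all sufficiently large $n$.
\end{cor}

In characteristic zero, birational types form the Burnside ring of Kontsevich and Tschinkel \cite{KT}. The next statement is the birational counterpart of the rationality of the motivic zeta function modulo the class of the affine line, proved in \cite{Porzio}.

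\begin{cor}\label{zeta}
Assume that $k$ has characteristic zero. Then
\[
\bigl(1-[\PP^{2e}]\,t^e\bigr)\sum_{n\ge0}[X^{[n]}]\,t^n
\]
is a polynomial in $t$ with coefficients in the Burnside ring of $k$.
\end{cor}

\begin{proof}
By Theorem \ref{main}, the coefficient of $t^n$ vanishes for $n\ge n_0+e$.
\end{proof}

\subsection{Examples}

\begin{ex}
Let $X$ be a smooth cubic surface. Taking the third point of intersection with a secant line gives the classical equivalence $X^{[2]}\approx X\times\PP^2$. Since $e$ divides $3$, Theorem \ref{main} gives
\[
X^{[3d+2]}\approx X^{[3d+1]}\times\PP^2,\qquad X^{[n+3]}\approx X^{[n]}\times\PP^6
\]
for all large $d$ and $n$. If $X$ has a rational point, then $X^{[n+1]}\approx X^{[n]}\times\PP^2$ for all large $n$.
\end{ex}

\begin{ex}
Let $f\in\mathbb Q[x]$ be an irreducible cubic whose discriminant $d$ is not a square. A smooth projective model $X$ of $y^2-dz^2=f(x)$ is stably rational but not rational over $\mathbb Q$ \cite{BCSS}. By Corollary \ref{rational}, all but finitely many of its symmetric powers are rational over $\mathbb Q$.
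\end{ex}

\begin{ex}\label{small}
There are geometrically rational conic bundles $X$ of index $1$ without rational points \cite{CTC}. For large $n$, such a surface has a subscheme of degree $n$, so $X^{[n]}$ has a rational point. By the Lang--Nishimura lemma, $X^{[n]}$ is not stably birational to $X^{[1]}=X$. A lower bound on $m$ is therefore needed in Theorem \ref{main}.
\end{ex}

\end{document}
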